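\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\DPP}{\mathrm{DPP}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the doubly-refined ASM--DPP theorem]{A short proof of the doubly-refined theorem for alternating sign matrices and descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alternating sign matrices, descending plane partitions, monotone triangles, nonintersecting lattice paths}

\begin{document}
\begin{abstract}
Behrend, Di Francesco and Zinn-Justin showed that four statistics on $n\times n$ alternating sign matrices (ASMs) have the same joint distribution as four statistics on descending plane partitions (DPPs) with no part exceeding~$n$. Their proof rests on their earlier solution of a three-statistic conjecture of Mills, Robbins and Rumsey. Here, the four-statistic theorem is proved directly, the only quoted result being the Lindstr\"om--Gessel--Viennot theorem. The parts and rows of a DPP are given weights which depend on $n$ extra parameters. Multiplication by triangular matrices then turns the lattice path determinant for DPPs into a known determinant for ASMs with one parameter per row, of which a short derivation is included. The common generating function is symmetric in the extra parameters, and the theorem is the case in which all but two of them equal~$1$.
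\end{abstract}
\maketitle

\section{Introduction}
Alternating sign matrices (ASMs) and descending plane partitions (DPPs) have very different definitions, yet their numbers agree, and continue to agree when several statistics are prescribed. (The early history of the subject can be found in the book of Bressoud~\cite{Bre}.)

The equality of the total numbers follows from the enumerations of DPPs by Andrews~\cite{And}, and of ASMs by Zeilberger~\cite{Zei} and Kuperberg~\cite{Kup}. A refinement with three statistics was conjectured by Mills, Robbins and Rumsey~\cite[Conj.~3]{MRR}, and proved by Behrend, Di Francesco and Zinn-Justin~\cite{BDZ1} by means of a homogeneous limit of the Izergin--Korepin determinant~\cite{Ize}. (See also the account of Di Francesco~\cite{Dif}.) The same authors then added a fourth statistic~\cite[Thm.~1]{BDZ2}. They did so by using the Desnanot--Jacobi identity, on each side, to reduce the problem to the three-statistic theorem.

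The aim of this paper is to give a short and self-contained proof of the four-statistic theorem. The three-statistic theorem is obtained as a special case, and is not assumed.

The method is to prove a more general identity with $n$ extra parameters, in which no row of an ASM and no value of a part of a DPP plays a distinguished role. For ASMs, suitable parameters are well known: they are the spectral parameters of the rows. The resulting generating function was studied by Fischer and Schreier-Aigner~\cite{FS1}, who matched it with one for certain set-valued plane partitions. The new observation here is that the same parameters can be placed on \emph{ordinary} DPPs, by the weight~\eqref{WD} below. The two sides can then be compared while the parameters are still distinct, so that no limit has to be taken and no binomial sum appears. The boundary statistics enter only through a final substitution.

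The paper is arranged as follows. Section~\ref{defs} contains the definitions. In Section~\ref{main}, the four-statistic theorem is deduced from the multiparameter identity. After a determinant identity has been proved in Section~\ref{detsec}, the ASM and DPP cases of the multiparameter identity are established in Sections~\ref{ASMsec} and~\ref{DPPsec}. Section~\ref{disc} compares the proof with earlier work.

\section{Definitions}\label{defs}
\subsection{ASMs and DPPs}
An ASM is a square matrix with entries in $\{0,1,-1\}$ such that, in every row and column, the nonzero entries alternate in sign and add up to~$1$. The set of $n\times n$ ASMs is denoted $\ASM(n)$.

A DPP with $q\ge0$ rows, of positive lengths $\lambda_1,\ldots,\lambda_q$, is a shifted array of positive integers $D_{ij}$, for $1\le i\le q$ and $i\le j\le\lambda_i+i-1$, called parts. Its rows are weakly decreasing, its columns are strictly decreasing, and
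\[D_{11}>\lambda_1\ge D_{22}>\lambda_2\ge\cdots\ge D_{qq}>\lambda_q.\]
The set of DPPs with no part exceeding $n$ is denoted $\DPP(n)$. A part $D_{ij}$ is called special if $D_{ij}\le j-i$, and nonspecial otherwise.

\subsection{Statistics and generating functions}
The statistics of~\cite{BDZ2} are, for $A\in\ASM(n)$,
\begin{align*}
\nu(A)&=\textstyle\sum_{i<i',\;j'\le j}A_{ij}\,A_{i'j'},\\
\mu(A)&=\text{number of entries equal to }-1,\\
\rho_1(A)&=\text{number of entries preceding the $1$ in the first row},\\
\rho_2(A)&=\text{number of entries following the $1$ in the last row},\\
\intertext{and, for $D\in\DPP(n)$,}
\nu(D)&=\text{number of nonspecial parts},\\
\mu(D)&=\text{number of special parts},\\
\rho_1(D)&=\text{number of parts equal to }n,\\
\rho_2(D)&=(\text{number of parts equal to }n-1)+(\text{number of rows of length }n-1).
\end{align*}
For $\mathrm X=\ASM$ or $\mathrm X=\DPP$, let
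\[Z^{\mathrm X}_n(x,y,z_1,z_2)=\sum_{B\in\mathrm X(n)}x^{\nu(B)}\,y^{\mu(B)}\,z_1^{\rho_1(B)}\,z_2^{\rho_2(B)}.\]

\subsection{Multiparameter generating functions}\label{multi}
In this section, weights involving further indeterminates $t_1,\ldots,t_n$ are introduced. All calculations take place in the field $\mathbb Q(x,y,t_1,\ldots,t_n)$. Set
\[w=y-x-1,\qquad s(a,b)=1+wa+xab,\]
so that $s(1,1)=y$. Also set
\[f_k=xt_k,\qquad g_k=-w-1/t_k,\qquad p_k=t_1\cdots t_k\qquad(1\le k\le n),\]
with the convention that $g_k=0$ for $k\le0$. For $1\le i,j\le n$, one has
\begin{equation}\label{fg}
f_j-g_i=\frac{s(t_i,t_j)}{t_i},\qquad g_j-g_i=\frac{t_j-t_i}{t_i\,t_j}.
\end{equation}

A monotone triangle with $n$ rows is a list of strictly increasing integer sequences, of lengths $1,\ldots,n$, in which each row $k=(k_1,\ldots,k_r)$ and the preceding row $l=(l_1,\ldots,l_{r-1})$ satisfy $k_i\le l_i\le k_{i+1}$. Give row $r$ the weight
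\begin{equation}\label{WT}
t_r^{k_1}\prod_{i=1}^{r-1}\omega_{t_r}(k_i,l_i,k_{i+1}),\qquad\text{where}\quad
\omega_t(a,c,b)=\begin{cases}t^{b-c-1},&c=a,\\ s(t,t)\,t^{b-c-1},&a<c<b,\\ xt,&c=b,\end{cases}
\end{equation}
and give a triangle the product of the weights of its rows. Let $F_k(t_1,\ldots,t_n)$ be the total weight of the monotone triangles with last row $k=(k_1,\ldots,k_n)$, and define
\[F^\ASM_n(t_1,\ldots,t_n)=F_{(0,1,\ldots,n-1)}(t_1,\ldots,t_n).\]
For DPPs, define
\begin{equation}\label{WD}
F^\DPP_n(t_1,\ldots,t_n)=\sum_{D\in\DPP(n)}p_{\lambda_1}\cdots p_{\lambda_q}\prod_{\text{parts }D_{ij}}\bigl(f_{D_{ij}}-g_{j-i+1-D_{ij}}\bigr).
\end{equation}
Note that the index of $g$ in~\eqref{WD} is positive exactly when $D_{ij}$ is special.

For example, listing one term for each triangle or DPP,
\begin{align}
\notag F^\ASM_3&=1+xt_1t_2+xt_2t_3+xt_1t_3\,s(t_2,t_2)+x^2t_1^2t_2t_3+x^2t_1t_2t_3^2+x^3t_1^2t_2^2t_3^2,\\
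\label{ex}F^\DPP_3&=1+xt_1t_2+xt_1t_3+xt_2t_3\,s(t_1,t_1)+x^2t_1t_2^2t_3+x^2t_1t_2t_3^2+x^3t_1^2t_2^2t_3^2,
\end{align}
where the DPPs are taken in the order $\emptyset$, $2$, $3$, $3\,1$, $3\,2$, $3\,3$, $\begin{smallmatrix}3&3\\&2\end{smallmatrix}$. On expanding $s$, these two polynomials are seen to be equal and symmetric.

\section{Main results}\label{main}
In this section, two theorems are stated, and the first is deduced from the second.

\begin{theorem}[Behrend, Di Francesco and Zinn-Justin {\cite[Thm.~1]{BDZ2}}]\label{T1}
For every positive integer $n$,
\[Z^\ASM_n(x,y,z_1,z_2)=Z^\DPP_n(x,y,z_1,z_2).\]
\end{theorem}

Write $h_i(a,b)=a^i+a^{i-1}b+\cdots+b^i$, with $h_{-1}=0$, and $\Delta=\prod_{1\le i<j\le n}(g_j-g_i)$.

\begin{theorem}\label{T2}
For both $\mathrm X=\ASM$ and $\mathrm X=\DPP$,
\begin{equation}\label{formula}
F^{\mathrm X}_n(t_1,\ldots,t_n)=\frac1\Delta\,\det_{1\le i,j\le n}\bigl(h_{i-1}(f_j,g_j)\bigr).
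\end{equation}
In particular, $F^\ASM_n$ and $F^\DPP_n$ are equal, and are symmetric in $t_1,\ldots,t_n$.
\end{theorem}

Up to normalization, the ASM case of~\eqref{formula} appears in Fischer and Schreier-Aigner \cite[Sec.~7]{FS1}, and it is a partially homogeneous form of the Izergin--Korepin formula. The DPP case appears to be new. Both cases will be proved in full.

\begin{proof}[Proof of Theorem~\ref{T1}, given Theorem~\ref{T2}]
Both sides are $1$ for $n=1$. For $n\ge2$, it is enough to check that
\begin{align}
\label{specA}Z^\ASM_n(x,y,z_1,z_2)&=F^\ASM_n(z_1,1,\ldots,1,z_2),\\
\label{specD}Z^\DPP_n(x,y,z_1,z_2)&=F^\DPP_n(1,\ldots,1,z_2,z_1).
\end{align}

For~\eqref{specA}, the usual bijection~\cite{MRR} is used. Number the columns of $A\in\ASM(n)$ by $0,\ldots,n-1$, and let row $r$ of a triangle list the columns whose first $r$ entries have sum~$1$. If $l$ and $k$ are rows $r-1$ and $r$ of the triangle, then row $r$ of $A$ is the indicator vector of $k$ minus that of~$l$. Its partial sums lie in $\{0,1\}$ precisely when $k_i\le l_i\le k_{i+1}$ for all $i$. Hence ASMs correspond to monotone triangles with last row $(0,\ldots,n-1)$, and $\mu(A)$ counts the entries with $k_i<l_i<k_{i+1}$. In
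\[\nu(A)=\sum_{r,j}\Bigl(\sum_{r'<r}A_{r'j}\Bigr)\Bigl(\sum_{j'\le j}A_{rj'}\Bigr),\]
the first factor is $1$ if $j$ is some $l_i$, and $0$ otherwise. For $j=l_i$, the second factor is $1$ if $l_i=k_{i+1}$, and $0$ otherwise. So $\nu(A)$ counts the entries with $l_i=k_{i+1}$. Under the substitution in~\eqref{specA}, the first row has weight $z_1^{\rho_1(A)}$, the last row has weight $(xz_2)^{\rho_2(A)}$, and in the other rows the three cases of $\omega$ become $1$, $y$ and $x$. This gives~\eqref{specA}.

For~\eqref{specD}, note that all rows of $D\in\DPP(n)$ have length at most $n-1$. For a special part, both indices in~\eqref{WD} therefore lie in $\{1,\ldots,n-2\}$, and its weight becomes $s(1,1)=y$. A nonspecial part $d$ has weight $xt_d$, which becomes $xz_1$ if $d=n$, $xz_2$ if $d=n-1$, and $x$ otherwise. Finally, $p_\lambda$ becomes $z_2$ if $\lambda=n-1$, and $1$ otherwise.
\end{proof}

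\section{A determinant identity}\label{detsec}
In this section, an identity of Aigner, Fischer, Konvalinka, Nadeau and Tewari~\cite{AFKNT} is recalled. The proof given is essentially that of Fischer and H\"ongesberg~\cite{FH}.

\begin{lemma}\label{asym}
For indeterminates $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$,
\[\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\prod_{1\le i<j\le n}(a_{\sigma(j)}-b_{\sigma(i)})=\det_{1\le i,j\le n}\bigl(h_{i-1}(a_j,b_j)\bigr).\]
\end{lemma}
\begin{proof}
Let $Q(u)=\prod_{k=1}^n(u-b_k)$. Then $(Q(a)-Q(b))/(a-b)$ is $h_{n-1}(a,b)$ plus a linear combination of $h_0(a,b),\ldots,h_{n-2}(a,b)$. The $j$th entry of the last row may therefore be replaced, for all $j$ at once, by
\[\frac{Q(a_j)-Q(b_j)}{a_j-b_j}=\prod_{k\ne j}(a_j-b_k).\]
Expand along this row. By induction on $n$, the $j$th term is the part of the left-hand side with $\sigma(n)=j$.
\end{proof}

\section{Proof of the ASM case of Theorem 2}\label{ASMsec}
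\subsection{Monotone triangles with a given last row}
In this section, $F_k$ is written as a sum over permutations. The formula is that of~\cite{FS1}, which extends the operator formula of Fischer~\cite{Fis}. The cancellation used to prove it goes back to Lieb's Bethe ansatz solution of square ice~\cite{Lie}.

Let $\Sym_n$ denote summation over all permutations of $t_1,\ldots,t_n$, and set
\[S(a,b)=\frac{s(a,b)}{b-a},\qquad \Phi_k(t_1,\ldots,t_n)=t_1^{k_1}\cdots t_n^{k_n}\prod_{1\le i<j\le n}S(t_i,t_j).\]

\begin{lemma}\label{bethe}
For any integers $k_1<\cdots<k_n$, one has $F_k=\Sym_n\Phi_k$.
\end{lemma}
\begin{proof}
The case $n=1$ is immediate. For $n\ge2$, write $t=t_n$. By induction,
\begin{equation}\label{ind}
F_k=\Sym_{n-1}\Bigl(t^{k_1}\,T\prod_{1\le i<j\le n-1}S(t_i,t_j)\Bigr),\qquad
T=\sum_l\,\prod_{i=1}^{n-1}\omega_t(k_i,l_i,k_{i+1})\,t_i^{l_i},
\end{equation}
where $l$ runs over the strictly increasing sequences with $k_i\le l_i\le k_{i+1}$.

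First ignore strictness. For $a<b$, summing a geometric series gives
\begin{align*}
\sum_{c=a}^b\omega_t(a,c,b)\,u^c&=u^at^{b-a-1}+s(t,t)\,\frac{u^{a+1}t^{b-a-1}-u^b}{t-u}+xtu^b\\
&=S(u,t)\,u^at^{b-a}+S(t,u)\,u^b.
\end{align*}
Thus the sum over $l_i$ alone is $L_i+R_i$, where
\[L_i=S(t_i,t)\,t_i^{k_i}\,t^{k_{i+1}-k_i},\qquad R_i=S(t,t_i)\,t_i^{k_{i+1}}.\]
Strictness fails at $i$ when $l_i=l_{i+1}=k_{i+1}$, which cannot happen for two consecutive values of $i$. When it does happen, factors $i$ and $i+1$ of the summand of $T$ have product $C_i=x\,t^{k_{i+2}-k_{i+1}}(t_it_{i+1})^{k_{i+1}}$. By inclusion--exclusion,
\[T=\sum_I\,\prod_{i\in I}(-C_i)\prod_{j\notin I\cup(I+1)}(L_j+R_j),\]
where $I$ runs over the subsets of $\{1,\ldots,n-2\}$ with no two consecutive elements, and $1\le j\le n-1$.

Expand this expression, and associate with each term a word of length $n-1$ in the letters $L$ and $R$, by reading $C_i$ as $RL$ in positions $i$ and $i+1$. The occurrences of $RL$ in a word are disjoint. So the terms with a given word add up to the product of its letters, with each $R_iL_{i+1}$ replaced by
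\begin{equation}\label{RL}
R_iL_{i+1}-C_i=-s(t_{i+1},t_i)\;\frac{s(t,t)\,t^{k_{i+2}-k_{i+1}}\,(t_it_{i+1})^{k_{i+1}}}{(t-t_i)(t-t_{i+1})}.
\end{equation}
This equality is the identity $s(t,a)\,s(b,t)+x(t-a)(t-b)=s(t,t)\,s(b,a)$, whose two sides are linear in $a$, have slope $xb\,s(t,t)$, and agree at $a=t$.

The fraction in~\eqref{RL} is symmetric in $t_i$ and $t_{i+1}$, whereas $s(t_{i+1},t_i)\,S(t_i,t_{i+1})$ is antisymmetric. The product of all the other factors in~\eqref{ind} is symmetric in these two variables. Hence every word containing $RL$ is annihilated by $\Sym_{n-1}$.

The remaining words are $L^{r-1}R^{n-r}$, for $r=1,\ldots,n$. The powers of $t$ telescope, so the $r$th of these words contributes $\Sym_{n-1}\Phi_k(t_1,\ldots,t_{r-1},t,t_r,\ldots,t_{n-1})$ to~\eqref{ind}. The sum over $r$ is $\Sym_n\Phi_k$.
\end{proof}

\subsection{Application of the determinant identity}
By~\eqref{fg},
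\[\Phi_{(0,1,\ldots,n-1)}=\prod_{i<j}t_j\,S(t_i,t_j)=\frac1\Delta\prod_{i<j}(f_j-g_i).\]
Since $\Delta$ is antisymmetric, Lemmas~\ref{bethe} and~\ref{asym} give the ASM case of~\eqref{formula}.\qed

\section{Proof of the DPP case of Theorem 2}\label{DPPsec}
\subsection{DPPs and nonintersecting lattice paths}
In this section, $F^\DPP_n$ is written as a determinant. Apart from the weights, the argument is the standard one, as in~\cite[Sec.~6]{BDZ2}. It uses the following theorem~\cite{GV,Lin}, a proof of which is also given in~\cite[Sec.~1]{Ste}.

\begin{theorem*}[Lindstr\"om; Gessel, Viennot]
Let $u_1,\ldots,u_m$ and $v_1,\ldots,v_m$ be vertices of a finite acyclic directed graph with multiplicative edge weights. Suppose that every family of $m$ vertex-disjoint paths from the $u$'s to the $v$'s joins $u_i$ to $v_i$ for all $i$. Then the total weight of these families is the determinant of the matrix whose $(i,j)$ entry is the total weight of the paths from $u_j$ to $v_i$.
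\end{theorem*}

Consider paths in $\{0,\ldots,n-1\}\times\{1,\ldots,n\}$ with unit steps rightward and downward. Give the step from $(m-1,d)$ to $(m,d)$ weight $f_d-g_{m-d}$, and give downward steps weight~$1$. Let $M_{ij}$ be the total weight of the paths from $(0,j)$ to $(i,1)$.

Fix $\Lambda=\{\lambda_1>\cdots>\lambda_q\}\subseteq\{1,\ldots,n-1\}$, and put $\lambda_0=n$ and $\lambda_{q+1}=0$. For $r=1,\ldots,q+1$, a path $P_r$ from $(0,\lambda_{r-1})$ to $(\lambda_r,1)$ is specified by the heights
\[\lambda_{r-1}\ge D_{rr}\ge\cdots\ge D_{r,r+\lambda_r-1}\ge1\]
of its rightward steps, and the weights of these steps are those of the parts in~\eqref{WD}. For $r\le q$, at abscissa $m$ with $0\le m\le\lambda_{r+1}$, the lowest point of $P_r$ has height $D_{r,r+m}$. The highest point of $P_{r+1}$ there has height $\lambda_r$ if $m=0$, and $D_{r+1,r+m}$ if $m>0$. So the paths are disjoint exactly when $D_{rr}>\lambda_r$ for all $r\le q$ and the columns of $D$ decrease strictly, that is, when $D\in\DPP(n)$.

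By planarity, disjoint paths cannot join these endpoints in any other order. The DPPs whose set of row lengths is $\Lambda$ therefore contribute
\[p_{\lambda_1}\cdots p_{\lambda_q}\,\det(M_{ij})_{i\in\{0\}\cup\Lambda,\;j\in\Lambda\cup\{n\}}\]
to $F^\DPP_n$. Summing over $\Lambda$ gives
\begin{equation}\label{K}
p_n\,F^\DPP_n=\det K,\qquad K=\bigl(p_jM_{ij}-\delta_{ij}\bigr)_{0\le i\le n-1,\;1\le j\le n}.
\end{equation}
Indeed, the term for $\Lambda$ arises in $\det K$ by selecting $-\delta_{ii}$ for each $i\in\{1,\ldots,n-1\}\setminus\Lambda$. These entries lie immediately below the main diagonal, so their minus signs are cancelled by the sign of the complementary minor.

\subsection{A summation formula for single paths}
In this section, the only property of $M_{ij}$ which is needed is derived. Let $N_j(u)=\prod_{k=1}^{j-1}(u-g_k)$.

\begin{lemma}\label{walk}
For $0\le i\le n-1$ and $1\le r\le n$,
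\[\sum_{j=1}^np_j\,M_{ij}\,N_j(g_r)=t_r\prod_{k=0}^{i-1}(f_r-g_k).\]
\end{lemma}
\begin{proof}
Consider walks which start at $(i,1)$, stop on reaching abscissa $-1$, and move from $(m,d)$
\[\text{leftward with weight }\ \frac{f_d-g_{m-d}}{f_r-g_{m-d}},\qquad\text{or upward with weight }\ \frac{f_r-f_d}{f_r-g_{m-d}}.\]
Upward steps from height $r$ have weight $0$ and can be discarded, which leaves finitely many walks. At each point the two weights add up to $1$, so the total weight of all walks is $1$.

A walk which stops at $(-1,j)$ is the reverse of a path counted by $M_{ij}$, followed by a step with numerator $f_j$. It has one upward step from each height $d<j$. Also, $m-d$ decreases by $1$ at every step, so the product of the denominators is $\prod_{k=-j}^{i-1}(f_r-g_k)=f_r^{\,j}\prod_{k=0}^{i-1}(f_r-g_k)$. Therefore
\[\sum_{j=1}^rM_{ij}\,\frac{f_j}{f_r}\prod_{d=1}^{j-1}\frac{f_r-f_d}{f_r}=\prod_{k=0}^{i-1}(f_r-g_k).\]
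The result follows, since $f_j/f_r=t_j/t_r$, $(f_r-f_d)/f_r=t_d\,(g_r-g_d)$, and $N_j(g_r)=0$ for $j>r$.
\end{proof}

\subsection{Transformation of the determinant}
The matrix $N=\bigl(N_j(g_r)\bigr)_{1\le j,r\le n}$ is triangular, with determinant $\Delta$. Let $E$ be obtained from $KN$ by dividing column $r$ by $t_r$, for each $r$. Then $\det E=\Delta\,F^\DPP_n$ by~\eqref{K}. Using Lemma~\ref{walk}, $g_0=0$ and $-1/t_r=g_r+w$, the entries of $E$ are
\[E_{0r}=1,\qquad E_{ir}=f_r\,N_i(f_r)+(g_r+w)\,N_i(g_r)\quad(1\le i\le n-1).\]
As $N_i$ is monic of degree $i-1$, row operations replace $N_i(u)$ here by $u^{i-1}$, without changing the determinant. Write $f=f_r$, $g=g_r$ and $h_i=h_i(f,g)$. The entry in row $i\ge1$ is now
\[f^i+g^i+wg^{i-1}=(h_i-fg\,h_{i-2})+w\,(h_{i-1}-f\,h_{i-2})=h_i+w\,h_{i-1}+x\,h_{i-2},\]
because $f(g+w)=-x$. Further row operations reduce it to $h_i$. This gives the DPP case of~\eqref{formula}, and completes the proofs of Theorems~\ref{T1} and~\ref{T2}.\qed

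\section{Discussion}\label{disc}
In summary, the ASM generating function was evaluated by one induction and one Laplace expansion, and the DPP generating function by multiplying a lattice path matrix by triangular matrices. Some comments on this proof follow.

\subsection{Comparison with earlier proofs}
The proof of Theorem~\ref{T1} in~\cite{BDZ1,BDZ2} has two stages. In the first, the Izergin--Korepin formula, which depends on the Yang--Baxter equation, is specialized through a limit in which its numerator and denominator both vanish. The resulting matrix is matched with a matrix of binomial sums for DPPs, the boundary column being treated separately. In the second stage, a DPP determinant with two boundary columns is computed and transformed, and the Desnanot--Jacobi identity is applied on both sides. Of these ingredients, only the encoding of DPPs by paths is retained here.

The closest work to the present approach is that of Fischer and Schreier-Aigner~\cite{FS1} (see also~\cite{AFKNT,FS2}), and no novelty is claimed for the statements in Sections~\ref{detsec} and~\ref{ASMsec}. In~\cite{FS1}, the determinant is converted to one of Jacobi--Trudi type and interpreted in terms of set-valued plane partitions. Ordinary DPPs are then reached in~\cite[Sec.~2]{FS1} by specializing all the parameters and applying two sign-reversing involutions, which gives the equality of the total numbers. The weight~\eqref{WD} and Lemma~\ref{walk} replace these steps, and keep every parameter.

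On the bijective side, Fischer and Konvalinka~\cite{FK} related the singly-refined numbers of ASMs and DPPs by constructions with signed sets. A recent preprint of Schlosser~\cite{Sch} describes a local bijection, formulated for the three-statistic classes of~\cite{BDZ1}. The proof given here is not bijective. In fact, the two lists of terms in~\eqref{ex} differ, so no bijection between $\ASM(3)$ and $\DPP(3)$ preserves the multiparameter weights.

\subsection{The DPP weight}
Weights of the form $f_d-g_{m-d}$ are familiar from the theory of factorial Schur functions (see Chen and Louck~\cite{CL}, or Macdonald~\cite{Mac}). In that language, $M_{ij}$ is a one-row factorial Schur function, and Lemma~\ref{walk} is a form of its known connection with Newton interpolation. What is particular to the present setting is that the variables $f_k$ and the shifts $g_k$ are tied together by $f_k(g_k+w)=-x$. Because of this, the same matrix $N$ simplifies both of the terms $p_jM_{ij}$ and $\delta_{ij}$ in~\eqref{K}.

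The weight also accounts for the form of the DPP statistics. Special parts are those with a nonzero shift. The exponent of $t_k$ contributed by the nonspecial parts and the rows of a DPP is
\[(\text{number of nonspecial parts equal to }k)+(\text{number of rows of length at least }k),\]
and $\rho_1$ and $\rho_2$ are the cases $k=n$ and $k=n-1$. These are the only two values of $k$ for which $t_k$ never occurs in the weight of a special part.

\end{document}
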